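\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Hybrid KL bases and twisted parabolic induction]
{Hybrid Kazhdan-Lusztig bases and\\ twisted parabolic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

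\begin{abstract}
We give a short proof of the theorem of Mazorchuk and Srivastava
that hybrid Kazhdan-Lusztig bases are categorified by stratified
structures on the principal block of category $\cO$. The left and
the right versions follow from one criterion, applied to parabolic
induction and to its composition with a twisting functor.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

\subsection{Background}\label{s1.1}

Let $\cO_0$ be the principal block of the BGG category $\cO$ of a
semi-simple complex Lie algebra with Weyl group $W$. The graded
version of $\cO_0$ categorifies the Hecke algebra of $W$. Verma
modules give the standard basis $\{H_x\}$, and indecomposable
projective modules give the Kazhdan-Lusztig basis
$\{\underline{H}_x\}$ of \cite{KL}.

For a parabolic subgroup $W(J)$ of $W$, Grojnowski and Haiman
\cite{GH} interpolated between these two bases. Their
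{\em hybrid basis} comes in two versions, $\{\underline{H}_uH_w\}$
and $\{H_w\underline{H}_u\}$. Here $u\in W(J)$, and $w$ is the
shortest element of $W(J)w$ or of $wW(J)$, respectively.
Positivity properties of these bases are proved in \cite{GH,BMS}.

\subsection{Motivation}\label{s1.2}

Mazorchuk and Srivastava \cite[Theorems~12 and 21]{MS} explained this
positivity by showing that each hybrid basis consists of the classes
of the standard modules for a stratified structure on $\cO_0$.

They treat the two sides differently. For the cosets $W(J)w$, they
adapt the approach of \cite{FKM}: standard and proper standard modules
are found by studying parabolic induction and restriction, and then
a theorem of Frisk \cite{Fr} is applied. For the cosets $wW(J)$,
proper standard modules are carried over from the first case by
Soergel's equivalence \cite{So}, which comes from Harish-Chandra
bimodules. Standard modules are then identified using an equivalence
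of Serre subquotients from \cite{CMZ} and the symmetry
$x\mapsto x^{-1}$ of Kazhdan-Lusztig combinatorics. Our aim is a
direct argument which works on both sides and needs none of these
results.

\subsection{Results}\label{s1.3}

We give new proofs of the following results of \cite{MS}, for every
parabolic subgroup and for both sides.
\begin{itemize}
\item The cosets define a stratified structure on $\cO_0$. Its
standard modules are parabolically induced projective modules on one
side and the translated Verma modules $\theta_u\Delta_w$ on the other,
see Theorems~\ref{thm-left} and \ref{thm-right}.
\item This structure is graded, and the classes of its standard modules
form the hybrid basis, see Corollary~\ref{cor-graded}.
\item Standard modules for a parabolic subgroup are filtered by those
for any smaller parabolic subgroup, see Corollary~\ref{cor-nested}.
\end{itemize}
We do not revisit the further properties of these structures studied
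in \cite{MS}, such as their tilting modules.

\subsection{Methods}\label{s1.4}

The proof rests on two observations. The first is
Proposition~\ref{prop-criterion}: it suffices to have, for each coset,
an exact functor from category $\cO$ of the Levi subalgebra which sends
Verma modules to Verma modules and projectives to relative projectives.
The functor is not assumed to be fully faithful or to preserve
indecomposability. One comparison of BGG reciprocity in the two
categories identifies both the standard and the proper standard modules.

The second is that parabolic induction can be used for the coset
$wW(J)$ as well, if it is followed by the twisting functor $\top_w$.
Although $\top_w$ is not exact for $w\neq e$, the composition is. By the
PBW Theorem, on underlying vector spaces it is just tensoring with a
fixed vector space. Beyond textbook facts on $\cO$, the proofs of the two
theorems use only three basic properties of $\top_w$, none of which
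involves a parabolic subgroup.

Several ingredients are due to others. The principle that exactness of
an induction functor, together with duality, yields a stratification is
behind the use of \cite{Fr} in \cite{MS}. It appears in a general form
in \cite[Section~3]{Lo1}, and Proposition~\ref{prop-criterion}(b) is a
version of it, which we prove directly. The relative projectivity of
our two families of modules goes back to
\cite[Theorems~32 and 37]{CMZ}, and we reprove the part that we need.
The isomorphism $\top_wP_u\cong\theta_u\Delta_w$ is well known, see, for
example, \cite[Subsection~4.1]{CMZ}.

There are related results in other settings. Losev \cite{Lo1,Lo2}
constructs two families of stratified structures on categories $\cO$
of quantized symplectic resolutions, which include a version of
$\cO_0$, by degenerating a one-parameter subgroup and by deforming the
quantization. Xie and Zhou \cite{XZ} construct parabolic filtrations of
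Soergel bimodules for all Coxeter groups, by induction on Bott-Samelson
bimodules and a splitting theorem for adjacent cosets. We do not use
these constructions.

\subsection{Structure}\label{s1.5}

Section~\ref{s2} lists the facts about $\cO$ that we need.
Section~\ref{s3} proves the criterion and applies it to the cosets
$W(J)w$. Section~\ref{s4} applies it to the cosets $wW(J)$ and
derives the consequences for both sides.

\section{Category $\cO$ and its combinatorics}\label{s2}

\subsection{Setup}\label{s2.1}

Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be a finite dimensional semi-simple
complex Lie algebra, $W$ its Weyl group, $S$ the set of simple
reflections, $\ell$ the length function and $\leq$ the Bruhat order.
Fix $J\subset S$ and let $W(J)$ be the subgroup it generates.
Write ${}_JW$ and $W_J$ for the sets of shortest elements of the cosets
$W(J)x$ and $xW(J)$, respectively.

Let $\fp=\fa\oplus\fh^\perp\oplus\fn$ be the parabolic subalgebra
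attached to $J$. Here $\fn$ is its nilradical, and $\fa$ and $\fh^\perp$
are the semi-simple part and the center of its Levi factor.
Let $\overline{\fn}\subset\fn_-$ be the opposite nilradical, so that
$\fg=\overline{\fn}\oplus\fp$.

For $x\in W$, let $L_x$ and $\Delta_x$ be the simple module and the Verma
module with highest weight $x\cdot 0$, and let $P_x$ be their projective
cover in $\cO_0$. Put $\nabla_x=\Delta_x^\star$, where $\star$ is the simple
preserving duality. We identify $\cO_0$ with the category of finite
dimensional modules over a basic finite dimensional algebra $A$.
The analogous $\fa$-modules are written $L_\fa(\mu)$, $\Delta_\fa(\mu)$
and $P_\fa(\mu)$.

\subsection{Verma flags}\label{s2.2}

For $X\subset W$, let $\cF(X)$ be the class of modules in $\cO_0$ having a
filtration with subquotients $\Delta_x$, where $x\in X$. We write
$(M:\Delta_x)$ for multiplicities in such a filtration and $[M:L_x]$
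for composition multiplicities. The following facts are standard,
see \cite[Chapter~3 and Sections~5.1, 6.12, 6.13]{Hu}.
\begin{enumerate}[(V1)]
\item The module $\Delta_x$ has simple top $L_x$, and its other
composition factors $L_y$ satisfy $y>x$.
\item (BGG reciprocity) We have $P_x\in\cF(W)$ and
$(P_x:\Delta_y)=[\Delta_y:L_x]$. The same holds in every block of
$\cO(\fa)$.
\item We have $\Ext^i(\Delta_x,\nabla_y)=0$ unless $i=0$ and $x=y$.
\item The kernel of an epimorphism between modules in $\cF(X)$ lies
in $\cF(X)$.
\item Every simple quotient of a module in $\cF(X)$ is some $L_x$
with $x\in X$.
\end{enumerate}
In particular, the kernel of $P_x\tto\Delta_x$ lies in
$\cF(\{y:y<x\})$, and therefore
\begin{equation}\label{eq-ext}
\Ext^1(\Delta_x,N)=0\quad\text{if }[N:L_y]=0\text{ for all }y<x.
\end{equation}

\subsection{Projective functors}\label{s2.3}

Let $\theta_x$ be the indecomposable projective functor on $\cO_0$ with
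$\theta_x\Delta_e\cong P_x$, see \cite{BG} and \cite[Chapters~7 and 10]{Hu}.
For $s\in S$, the functor $\theta_s$ is exact and self-adjoint, and
$\theta_s\Delta_y\in\cF(\{y,ys\})$. For $u\in W(J)$, the functor
$\theta_u$ is a direct summand of a composition of functors $\theta_s$
with $s\in J$.

\subsection{Graded lift and Hecke algebra}\label{s2.4}

This subsection is needed only in Subsection~\ref{s4.4}.
Let $\mathbf{H}$ be the Hecke algebra of $W$ over $\mathbb{Z}[v,v^{-1}]$,
normalized by $(H_s+v)(H_s-v^{-1})=0$. The element
$\underline{H}_x=\sum_{y\leq x}p_{y,x}H_y$ is the unique element of
$H_x+\sum_y v\mathbb{Z}[v]H_y$ fixed by the bar involution.

Give $A$ its Koszul grading, and grade $\Delta_x$ and $P_x$ so that their
tops are in degree $0$. Then $P_x$ has a graded filtration by shifts of
Verma modules. The Grothendieck group of the category
${}^{\mathbb{Z}}\cO_0$ of finite dimensional graded $A$-modules is
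identified with $\mathbf{H}$ so that $v$ acts by a shift of grading,
$[\Delta_x]=H_x$ and $[P_x]=\underline{H}_x$, see \cite{BGS,St}.

\section{Stratification}\label{s3}

\subsection{Stratified algebras}\label{s3.1}

Choose a side, that is, partition $W$ either into the sets $W(J)x$ or
into the sets $xW(J)$. By a {\em coset} we mean a member of the chosen
partition. Let $\overline{x}$ be the shortest element of the coset of $x$.
We have $\overline{x}\leq x$, and the map $x\mapsto\overline{x}$ preserves
the Bruhat order, see \cite[Proposition~2.5.1]{BB}. Define a pre-order
on $W$ by
\begin{equation}\label{eq-order}
y\preceq x\quad\Longleftrightarrow\quad\overline{y}\geq\overline{x}
\quad\Longleftrightarrow\quad y\geq\overline{x}.
\end{equation}
As in \cite{MS}, it is denoted $\preceq^\fp$ for the cosets $W(J)x$ and
$\preceq_\fp$ for the cosets $xW(J)$.

The {\em standard module} $D_x$ is the quotient of $P_x$ by the trace of
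all $P_y$ with $y\not\preceq x$. The {\em proper standard module}
$\overline{D}_x$ is the quotient of $D_x$ by the trace in $\rad D_x$ of
all $P_y$ with $\overline{y}=\overline{x}$. One calls $(A,\preceq)$
{\em stratified} if every projective module is filtered by standard
modules, see \cite{CPS}.

Let $C$ be a coset with shortest element $w$, and let $\cO_{\geq w}$ be
the Serre subcategory of $\cO_0$ generated by all $L_y$ with $y\geq w$.
It is the module category of a quotient of $A$, and it contains $\cF(C)$
by (V1). For $x\in C$, \eqref{eq-order} says that $D_x$ is the largest
quotient of $P_x$ in $\cO_{\geq w}$. Thus $D_x$ is the projective cover of
$L_x$ in $\cO_{\geq w}$.

\begin{lemma}\label{lem-layers}
List the cosets as $C_1,\dots,C_m$ so that the lengths of their shortest
elements weakly increase.
\begin{enumerate}[$($a$)$]
\item Every $M\in\cF(W)$ has a filtration
$0=M_0\subset\dots\subset M_m=M$ such that $M_i/M_{i-1}\in\cF(C_i)$
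for all $i$.
\item If $M=P_x$ with $x\in C_i$, then $M_i=P_x$ and
$P_x/M_{i-1}\cong D_x$. In particular, $D_x\in\cF(C_i)$ and
$(D_x:\Delta_y)=[\Delta_y:L_x]$ for $y\in C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in C_j$ and $z\in C_k$, the inequality $y\leq z$ implies $j\leq k$.
So, if $j>k$, then $\Ext^1(\Delta_z,\Delta_y)=0$ by (V1) and \eqref{eq-ext}.
We can therefore sort a Verma flag by swapping adjacent subquotients,
which gives (a).

In (b), we have $M_i=P_x$ by (V1) and (V2). The module $P_x/M_{i-1}$ lies
in $\cO_{\geq\overline{x}}$, whereas no simple quotient of $M_{i-1}$ does,
by (V5). Hence $P_x/M_{i-1}$ is the largest quotient of $P_x$ in
$\cO_{\geq\overline{x}}$. Its multiplicities are given by (V2).
\end{proof}

\subsection{The criterion}\label{s3.2}

Fix a coset $C$ with shortest element $w$. Let $\mu$ be the highest
weight of a simple finite dimensional $\fa$-module, and let $\cB$ be the
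block of $\cO(\fa)$ containing that module. Each $x\in C$ equals $uw$ or
$wu$, according to the side, for a unique $u\in W(J)$. Set
\begin{displaymath}
L'_x=L_\fa(u\cdot\mu),\qquad
\Delta'_x=\Delta_\fa(u\cdot\mu),\qquad
P'_x=P_\fa(u\cdot\mu).
\end{displaymath}

\begin{proposition}\label{prop-criterion}
Let $E:\cB\to\cO_0$ be an exact functor such that, for all $x\in C$,
\begin{enumerate}[$($i$)$]
\item $E\Delta'_x\cong\Delta_x$;
\item $EP'_x$ is a projective object of $\cO_{\geq w}$.
\end{enumerate}
Then the following holds.
\begin{enumerate}[$($a$)$]
\item For $x\in C$, we have $EP'_x\cong D_x$ and
$EL'_x\cong\overline{D}_x$.
\item Let $P\in\cO_0$ be projective and let $N_1\subset N_2\subset P$ be
submodules with $N_1,\,P/N_2\in\cF(W\setminus C)$ and
$M:=N_2/N_1\in\cF(C)$. Then $M$ is a direct sum of modules $D_x$
with $x\in C$.
\end{enumerate}
If such a functor exists for every coset, then $(A,\preceq)$ is stratified.
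\end{proposition}

\begin{proof}
Put $Q_x=EL'_x$. By (i), the functor $E$ is injective on Grothendieck
groups. So $Q_x$ is a non-zero quotient of $\Delta_x$. Hence it has simple
top $L_x$, and $[Q_x:L_x]=1$.

By (i) and BGG reciprocity in $\cB$, we have $EP'_x\in\cF(C)$ and
$(EP'_x:\Delta_y)=[\Delta'_y:L'_x]$. As $EP'_x$ surjects onto $L_x$,
condition (ii) gives $EP'_x\cong D_x\oplus R_x$, where $R_x\in\cF(C)$
by (V4). Now compute $[\Delta_y:L_x]$, for $x,y\in C$, in two ways: by
Lemma~\ref{lem-layers}(b), and by applying $E$ to a composition series of
$\Delta'_y$. This gives
\begin{displaymath}
[\Delta'_y:L'_x]-(R_x:\Delta_y)=[\Delta_y:L_x]
=[\Delta'_y:L'_x]+\sum_{z\in C\setminus\{x\}}[\Delta'_y:L'_z]\,[Q_z:L_x].
\end{displaymath}
All multiplicities are non-negative, so $R_x=0$ and every term of the
sum vanishes. Thus $EP'_x\cong D_x$ and, taking $y=z$,
\begin{equation}\label{eq-delta}
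[Q_z:L_x]=\delta_{z,x}\quad\text{for all }x,z\in C.
\end{equation}
The kernel $E(\rad P'_x)$ of $D_x\tto Q_x$ lies in $\rad D_x$ and is a
quotient of a direct sum of modules $EP'_y\cong D_y$ with $y\in C$. So it is
contained in the trace which defines $\overline{D}_x$. The opposite
inclusion follows from \eqref{eq-delta}. This proves (a).

To prove (b), we first show that
\begin{equation}\label{eq-orth}
\Ext^i(\Delta_y,(EV)^\star)=0\quad
\text{for all }i\geq 0,\ y\notin C\text{ and }V\in\cB.
\end{equation}
Write $V=P'/V'$ with $P'$ projective in $\cB$. In the exact sequence
\begin{displaymath}
0\to(EV)^\star\to(EP')^\star\to(EV')^\star\to 0,
\end{displaymath}
the middle term is filtered by modules $\nabla_z$ with $z\in C$. By (V3), we
get $\Hom(\Delta_y,(EV)^\star)=0$ and
$\Ext^{i+1}(\Delta_y,(EV)^\star)\cong\Ext^i(\Delta_y,(EV')^\star)$.
So \eqref{eq-orth} follows by induction on $i$. Applying it to the Verma
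subquotients of $N_1$ and $P/N_2$, we obtain, for $x\in C$,
\begin{equation}\label{eq-vanish}
\Ext^1(M,Q_x^\star)\cong\Ext^1(N_2,Q_x^\star)\cong\Ext^1(P,Q_x^\star)=0.
\end{equation}

Let $D\tto M$ be a projective cover in $\cO_{\geq w}$, with kernel
$K\subset\rad D$. By (V5), the module $D$ is a direct sum of modules $D_y$
with $y\in C$. Hence $K\in\cF(C)$ by (V4). Suppose that $K\neq 0$. Then,
for some $x\in C$, there is a non-zero map $K\tto L_x\subset Q_x^\star$.
By \eqref{eq-vanish}, it extends to a map $g:D\to Q_x^\star$.
By \eqref{eq-delta} and (V5), we have $\Hom(D,Q_x^\star/L_x)=0$.
So the image of $g$ is $L_x$, and $g$ vanishes on $\rad D\supset K$,
a contradiction. Therefore $M\cong D$, proving (b).

The last assertion follows by applying (b) to the subquotients of the
filtration in Lemma~\ref{lem-layers}(a).
\end{proof}

\subsection{Parabolic stratification on $\cO_0$}\label{s3.3}

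Given $\eta\in(\fh^\perp)^*$, regard an $\fa$-module $V$ as a $\fp$-module
on which $\fh^\perp$ acts by $\eta$ and $\fn$ acts by zero. By the PBW
Theorem, there is an isomorphism of $U(\overline{\fn})$-modules
\begin{equation}\label{eq-pbw}
\Ind_\eta V:=U(\fg)\otimes_{U(\fp)}V\cong
U(\overline{\fn})\otimes_{\mathbb{C}}V,
\end{equation}
natural in $V$. In particular, $\Ind_\eta:\cO(\fa)\to\cO(\fg)$ is exact.

For $w\in{}_JW$, let $\mu_w$ and $\eta_w$ be the restrictions of $w\cdot 0$
to $\fh\cap\fa$ and $\fh^\perp$. Since $w^{-1}$ sends positive roots of
$\fa$ to positive roots, $L_\fa(\mu_w)$ is finite dimensional.

\begin{theorem}\label{thm-left}
The algebra $(A,\preceq^\fp)$ is stratified. For $u\in W(J)$ and
$w\in{}_JW$, we have
\begin{displaymath}
D_{uw}\cong\Ind_{\eta_w}P_\fa(u\cdot\mu_w)\quad\text{and}\quad
\overline{D}_{uw}\cong\Ind_{\eta_w}L_\fa(u\cdot\mu_w).
\end{displaymath}
\end{theorem}

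\begin{proof}
We apply Proposition~\ref{prop-criterion} with $C=W(J)w$, $\mu=\mu_w$ and
$E=\Ind_\eta$, where $\eta=\eta_w$. The weight $uw\cdot 0$ restricts to
$u\cdot\mu$ and $\eta$, so (i) holds by induction in stages. Consequently,
$E$ sends projective modules to $\cF(C)$, and all of $\cB$ to $\cO_{\geq w}$.

For $N\in\cO_{\geq w}$, let $N^\eta$ be the $\eta$-eigenspace of $\fh^\perp$
in $N$. This is a weight $\fa$-module, and $N\mapsto N^\eta$ is exact. Every
weight of $N$ equals $w\cdot 0$ minus a sum of positive roots. Such a sum
vanishes on $\fh^\perp$ only if all its terms are roots of $\fa$. It follows
that $\fn N^\eta=0$. It also follows that, for simple $N$, the $\fa$-module
$N^\eta$ is zero or generated by the highest weight vector of $N$. Hence
$N^\eta\in\cO(\fa)$ for all $N\in\cO_{\geq w}$, and Frobenius reciprocity
gives
\begin{displaymath}
\Hom_\fg(EP'_x,N)\cong\Hom_\fa(P'_x,N^\eta).
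\end{displaymath}
The right hand side is exact in $N$, which proves (ii).
\end{proof}

For $w=e$, we have $\cO_{\geq e}=\cO_0$. So, for $u\in W(J)$, we have shown
that
\begin{equation}\label{eq-top}
\Ind_0\Delta_\fa(u\cdot 0)\cong\Delta_u\quad\text{and}\quad
\Ind_0P_\fa(u\cdot 0)\cong P_u.
\end{equation}

\section{The other side}\label{s4}

\subsection{The result}\label{s4.1}

We now take the cosets $wW(J)$ and write $\top_w$ for the twisting functor,
recalled below.

\begin{theorem}\label{thm-right}
The algebra $(A,\preceq_\fp)$ is stratified. For $w\in W_J$ and
$u\in W(J)$, we have
\begin{displaymath}
D_{wu}\cong\theta_u\Delta_w\quad\text{and}\quad
\overline{D}_{wu}\cong\top_w\Ind_0L_\fa(u\cdot 0).
\end{displaymath}
\end{theorem}

\subsection{Twisting functors}\label{s4.2}

For $w\in W$, put $\fn_w=\fn_-\cap w^{-1}(\fn_+)$ and let
$U(\fn_w)^\circledast$ be the graded dual of $U(\fn_w)$. Arkhipov's twisting
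functor $\top_w:\cO_0\to\cO_0$ is given by tensoring with the semi-regular
$U(\fg)$-bimodule and twisting the action by an automorphism of $\fg$.
As a right module, this bimodule is
$U(\fn_w)^\circledast\otimes_{U(\fn_w)}U(\fg)$, see \cite{Ar} and
\cite[Section~6]{AL}. This gives the first of the following three
properties. For the other two, see \cite[Sections~2 and 3]{AS}.
\begin{enumerate}[(T1)]
\item As vector spaces,
$\top_wM\cong U(\fn_w)^\circledast\otimes_{U(\fn_w)}M$, naturally in $M$.
\item If $\ell(wx)=\ell(w)+\ell(x)$, then $\top_w\Delta_x\cong\Delta_{wx}$.
\item We have $\top_w\theta_x\cong\theta_x\top_w$ for all $x\in W$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm-right}}\label{s4.3}

Let $w\in W_J$. We apply Proposition~\ref{prop-criterion} with $C=wW(J)$,
$\mu=0$ and $E=\top_w\circ\Ind_0$.

Since $w$ sends negative roots of $\fa$ to negative roots, we have
$\fn_w\subset\overline{\fn}$. So (T1) and \eqref{eq-pbw} give an isomorphism
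of vector spaces
\begin{displaymath}
EV\cong\Big(U(\fn_w)^\circledast\otimes_{U(\fn_w)}U(\overline{\fn})\Big)
\otimes_{\mathbb{C}}V,
\end{displaymath}
natural in $V$. Hence $E$ is exact. By \eqref{eq-top}, (T2) and (T3), for
$u\in W(J)$ we have
\begin{displaymath}
E\Delta'_{wu}\cong\top_w\Delta_u\cong\Delta_{wu}\quad\text{and}\quad
EP'_{wu}\cong\top_w\theta_u\Delta_e\cong\theta_u\Delta_w.
\end{displaymath}
The first isomorphism is (i).

For (ii), note that $\Delta_w$ is projective in $\cO_{\geq w}$ by
\eqref{eq-ext}. If $s\in J$ and $y\geq w$, then $ys\geq w$ by
\eqref{eq-order}. So $\theta_s\Delta_y$ and its quotient $\theta_sL_y$ lie in
$\cO_{\geq w}$. Thus $\theta_s$ restricts to an exact self-adjoint endofunctor
of $\cO_{\geq w}$, and therefore preserves its projective objects.
By Subsection~\ref{s2.3}, so does $\theta_u$. Hence $\theta_u\Delta_w$ is
projective in $\cO_{\geq w}$, and the theorem follows.\qed

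\begin{example}
{\rm Let $\fg=\mathfrak{sl}_3$, $S=\{s,t\}$ and $J=\{s\}$, where $s$
corresponds to the matrix unit $e_{12}$. Then $W_J=\{e,t,st\}$, and the
corresponding subalgebras $\fn_w$ are $0$, $\mathbb{C}e_{32}$ and
$\overline{\fn}=\mathbb{C}e_{31}\oplus\mathbb{C}e_{32}$. Applying $E$ to the
resolution of the trivial $\fa$-module by Verma modules gives
$\overline{D}_w\cong\Delta_w/\Delta_{ws}$. For instance, $\overline{D}_e$ has
composition factors $L_e$ and $L_t$, and its twist $\overline{D}_t$ has
composition factors $L_t$ and $L_{st}$.\hfill$\blacksquare$}
\end{example}

\subsection{Consequences}\label{s4.4}

The following statements hold for either side. We grade $D_x$ as a quotient
of $P_x$.

\begin{corollary}\label{cor-graded}
Every projective object of ${}^{\mathbb{Z}}\cO_0$ has a graded filtration by
shifts of standard modules. In $\mathbf{H}$, we have
$[D_{uw}]=\underline{H}_uH_w$ in the setting of Theorem~\ref{thm-left}, and
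$[D_{wu}]=H_w\underline{H}_u$ in the setting of Theorem~\ref{thm-right}.
\end{corollary}

\begin{proof}
A graded extension splits if the underlying ungraded extension does. So the
sorting in Lemma~\ref{lem-layers} can be applied to a graded Verma flag of
$P_x$. By Proposition~\ref{prop-criterion}(b), the subquotient for a coset
with shortest element $w$ is projective over the graded quotient of $A$
which defines $\cO_{\geq w}$. Being graded, it is a direct sum of shifts of
standard modules.

This also shows that $[D_x]=\sum_{y\in C}p_{y,x}H_y$, where $C$ is the coset
of $x$. The rest is a well-known computation, which we give for $x=uw$ and
$C=W(J)w$. The other side is its mirror image. We have $[D_x]=hH_w$, where
$h=\sum_{r\in W(J)}p_{rw,uw}H_r$. Let $\mathbf{I}$ be the span of all $H_y$
with $\overline{y}<w$. It is stable under the bar involution and under left
multiplication by $H_s$ for $s\in J$. Modulo $\mathbf{I}$, the element $H_w$
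is bar invariant, and so is $hH_w\equiv\underline{H}_{uw}$. Hence $h$ is bar
invariant. As $h\in H_u+\sum_r v\mathbb{Z}[v]H_r$, we get $h=\underline{H}_u$.
\end{proof}

\begin{corollary}\label{cor-nested}
Let $I\subset J$, with the same side chosen for both. Then every standard
module for $J$ has a graded filtration by shifts of standard modules for $I$.
\end{corollary}

\begin{proof}
Let $C$ be a coset of $W(J)$ and $x\in C$. By Lemma~\ref{lem-layers}(b), we
have $D_x=P_x/N\in\cF(C)$ with $N\in\cF(W\setminus C)$. Filter $D_x$ as in
Lemma~\ref{lem-layers}(a), using the cosets of $W(I)$. A non-zero subquotient
lies in $\cF(C')$ for a coset $C'\subset C$ of $W(I)$. Viewed as a subquotient
of $P_x$, it satisfies the assumptions of Proposition~\ref{prop-criterion}(b)
for $C'$. So it is a direct sum of standard modules for $I$. The grading is
handled as in the previous proof.
\end{proof}

In particular, the hybrid basis for $J$ expands in the hybrid basis for $I$
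with coefficients in $\mathbb{Z}_{\geq 0}[v,v^{-1}]$. For finite Weyl groups,
this is the positivity from \cite{GH,BMS} which motivated \cite{MS}.

\begin{thebibliography}{CMZ}

\bibitem[AL]{AL} H.~H.~Andersen, N.~Lauritzen. Twisted Verma modules.
In: Studies in memory of Issai Schur, Progr. Math. {\bf 210},
Birkh\"auser, 2003, 1--26.

\bibitem[AS]{AS} H.~H.~Andersen, C.~Stroppel. Twisting functors on $\cO$.
Represent. Theory {\bf 7} (2003), 681--699.

\bibitem[Ar]{Ar} S.~Arkhipov. Algebraic construction of contragradient
quasi-Verma modules in positive characteristic.
Adv. Stud. Pure Math. {\bf 40} (2004), 27--68.

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg, W.~Soergel. Koszul duality
patterns in representation theory. J. Amer. Math. Soc. {\bf 9} (1996),
473--527.

\bibitem[BG]{BG} J.~Bernstein, S.~Gelfand. Tensor products of finite and
infinite dimensional representations of semisimple Lie algebras.
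Compositio Math. {\bf 41} (1980), 245--285.

\bibitem[BMS]{BMS} A.~Bhattacharya, A.~Mishra, S.~Srivastava.
On factorization of matrix of Kazhdan-Lusztig polynomials.
Preprint arXiv:2602.19508.

\bibitem[BB]{BB} A.~Bj\"orner, F.~Brenti. Combinatorics of Coxeter groups.
Grad. Texts in Math. {\bf 231}, Springer, 2005.

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall, L.~Scott. Stratifying endomorphism
algebras. Mem. Amer. Math. Soc. {\bf 124} (1996), no.~591.

\bibitem[CMZ]{CMZ} K.~Coulembier, V.~Mazorchuk, X.~Zhang. Indecomposable
manipulations with simple modules in category $\cO$.
Math. Res. Lett. {\bf 26} (2019), 447--499.

\bibitem[Fr]{Fr} A.~Frisk. Dlab's theorem and tilting modules for stratified
algebras. J. Algebra {\bf 314} (2007), 507--537.

\bibitem[FKM]{FKM} V.~Futorny, S.~K\"onig, V.~Mazorchuk. Categories of induced
modules and standardly stratified algebras.
Algebr. Represent. Theory {\bf 5} (2002), 259--276.

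\bibitem[GH]{GH} I.~Grojnowski, M.~Haiman. Affine Hecke algebras and
positivity of LLT and Macdonald polynomials. Preprint, 2007.

\bibitem[Hu]{Hu} J.~Humphreys. Representations of semisimple Lie algebras in
the BGG category $\cO$. Grad. Stud. Math. {\bf 94}, Amer. Math. Soc., 2008.

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig. Representations of Coxeter groups and
Hecke algebras. Invent. Math. {\bf 53} (1979), 165--184.

\bibitem[Lo1]{Lo1} I.~Losev. On categories $\cO$ for quantized symplectic
resolutions. Compos. Math. {\bf 153} (2017); arXiv:1502.00595.

\bibitem[Lo2]{Lo2} I.~Losev. Wall-crossing functors for quantized symplectic
resolutions: perversity and partial Ringel dualities. arXiv:1604.06678.

\bibitem[MS]{MS} V.~Mazorchuk, S.~Srivastava. Hybrid Kazhdan-Lusztig basis and
parabolic induction. Preprint arXiv:2609.10152.

\bibitem[So]{So} W.~Soergel. \'Equivalences de certaines cat\'egories de
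$\fg$-modules. C. R. Acad. Sci. Paris S\'er. I Math. {\bf 303} (1986),
725--728.

\bibitem[St]{St} C.~Stroppel. Category $\cO$: gradings and translation
functors. J. Algebra {\bf 268} (2003), 301--326.

\bibitem[XZ]{XZ} X.~Xie, Q.~Zhou. Parabolic filtrations of Soergel bimodules.
Preprint arXiv:2610.33490.

\end{thebibliography}

\end{document}
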